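\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\om}{\omega}
\newcommand{\tom}{\widetilde\omega}

\title{Directed spanning forests on lattices with unbounded disorder:\\ trees, forests and the Brownian web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghosh and Saha showed that the $\ell^1$ directed spanning forest on $\Z^d$, perturbed uniformly in $[-1,1]^d$, is a tree for $d=2,3$ and scales to the Brownian web for $d=2$. We prove both statements for every $\ell^p$ norm and every perturbation with finite moments of all orders and an atomless vertical component, Gaussian perturbations included. For $d\ge4$ we show that there are infinitely many trees, and that two paths started at distance $r$ merge with probability of order $r^{3-d}$. The proof applies to lattices of independent clusters. It therefore also settles the tree--forest dichotomy for the Poisson directed spanning forest with an arbitrary norm, which for $d\ge3$ was known for $\ell^1$, $\ell^2$ and $\ell^\infty$.
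\end{abstract}

\section{Introduction and main results}

A directed spanning forest (DSF) models greedy navigation in a spatial network: each node forwards to the nearest node lying further along a fixed direction. Baccelli and Bordenave \cite{BB07} introduced it, with Poisson nodes, to describe the radial spanning tree far from its root. The basic questions are whether all routes merge and how they behave on large scales.

Ghosh and Saha \cite{GS20} took up these questions for a lattice whose points are displaced independently. Such a set is spread much more evenly than a Poisson process, but disjoint regions are no longer independent. They treated one bounded law of displacement in dimensions two and three. We allow displacements of any size, in any dimension, and we let a lattice site carry several nodes or none.

For $x\in\R^d$, $d\ge2$, write $x=(\bar x,x(d))$ and call $x(d)$ the \emph{height}. We write $|x|$ for the sup norm and $Q(z,r)=\{x:|x-z|\le r\}$.

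\medskip\noindent\textbf{The model.} Let $\xi$ be a random finite subset of $\R^d$, called a \emph{cluster}, such that
\begin{itemize}
\item[(A1)] $\E\,\#\xi<\infty$, and $\max_{x\in\xi}|x|$ (zero if $\xi=\emptyset$) has moments of all orders;
\item[(A2)] for each $t\in\R$, almost surely $\xi$ has no point of height $t$;
\item[(A3)] $\P(\#\xi=1)>0$.
\end{itemize}
Let $(\xi_w)_{w\in\Z^d}$ be i.i.d.\ copies of $\xi$ and put $V=\bigcup_w(w+\xi_w)$. Fix a norm with
\begin{equation}\label{norm}
|x(d)|\le\|x\|\le\|x\|_1 ,
\end{equation}
for instance any $\ell^p$ norm, $1\le p\le\infty$. For $x\in\R^d$, let $h(x)$ be the point $y\in V$ with $y(d)>x(d)$ that minimizes $\|y-x\|$. Ties are broken lexicographically. The DSF is the graph $G$ on $V$ with edges $[x,h(x)]$, $x\in V$. The \emph{path} $\pi^x$ from $x\in\R^d$ is the polygonal line with vertices $x,h(x),h^2(x),\dots$, parametrized by height. Two paths \emph{merge} if they share a vertex.

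The choice $\xi=\{U\}$ gives the perturbed lattice $\{w+U_w\}$. The assumptions then say only that $U$ has all moments and $U(d)$ has no atoms. No density, symmetry or smallness is required. Some condition like (A2) is needed: if $U$ is small and horizontal, the Euclidean DSF is a union of disjoint columns.

\begin{theorem}\label{thm:tree}
Assume \textup{(A1)--(A3)} and \eqref{norm}.
\begin{itemize}
\item[(i)] For $d=2,3$, the graph $G$ is a.s.\ a single tree.
\item[(ii)] For $d\ge4$, it a.s.\ has infinitely many components. There are $c,C>0$ such that, whenever $x(d)=y(d)$ and $|x-y|$ is large,
\[c|x-y|^{3-d}\le\P(\pi^x\text{ and }\pi^y\text{ merge})\le C|x-y|^{3-d}.\]
\end{itemize}
\end{theorem}

Theorem 1.1 of \cite{GS20} is part (i) for $U$ uniform on $[-1,1]^d$ and the $\ell^1$ norm; the authors remark that other $\ell^p$ norms can be treated similarly. The closest result with unbounded disorder is by Roy, Saha and Sarkar \cite{RSS23}. It concerns a different network, Howard's model, in the plane, with integer-valued perturbations that have exponential tails and never point downwards. For networks on independent nodes, the change of behaviour between $d=3$ and $d=4$ was found in \cite{GRS04,RSS16}, among other works.

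Our second result is the planar scaling limit. For $d=2$, $v\in\R$ and $\sigma>0$, let $\X_n$ be the closure, in the path space of Section~\ref{sec:web}, of the collection of paths
\[t\longmapsto\frac{\pi^x(n^2t)-vn^2t}{\sigma n},\qquad x\in V.\]

\begin{theorem}\label{thm:web}
Let $d=2$, and assume \textup{(A1)--(A3)} and \eqref{norm}. There are $v\in\R$ and $\sigma>0$ such that $\X_n$ converges in distribution to the standard Brownian web.
\end{theorem}

The constant $v$ is the asymptotic slope of every path. It vanishes if the law of $V$ and the norm are invariant under $x(1)\mapsto-x(1)$ and a.s.\ there are no ties. Thus Theorem~\ref{thm:web} contains Theorem 1.2 of \cite{GS20}. That paper also treats a dual forest, which we do not consider.

\begin{corollary}\label{cor:poisson}
The conclusions of Theorems~\ref{thm:tree} and~\ref{thm:web} hold when $V$ is a homogeneous Poisson process and $\|\cdot\|$ is any norm on $\R^d$.
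\end{corollary}

\begin{proof}
Choose a basis made of $d-1$ horizontal unit vectors and a unit vector of maximal height. In the new coordinates \eqref{norm} holds, the order of heights is unchanged, and $V$ is still Poisson. Ties have probability zero. Take for $\xi$ a Poisson process on $[0,1)^d$.
\end{proof}

In the planar Euclidean case, the Poisson DSF is a tree by \cite{CT13} and converges to the Brownian web by \cite{CSST21}. The planar $\ell^\infty$ forest was studied in \cite{PS25}. Garcia-Sanchez \cite{Ga25} proved both statements for all planar $\ell^p$ norms, and the dichotomy in $d\ge3$ for $p\in\{1,2,\infty\}$. He left the other $p$ open, because a geometric fact behind his stochastic domination fails for them. Corollary~\ref{cor:poisson} closes this gap.

The DSF is usually explored one edge at a time, keeping a record of the regions known to be empty. We reveal whole layers of the lattice instead, so the shape of the balls plays almost no role. Paths are renewed at \emph{gates}, which are defined by conditions on single layers. The main step, Lemma~\ref{lem:descent}, shows that the environment around a path is regular with probability bounded below, although the path chooses its own position.

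Several ideas are borrowed. Renewal under a conditioning on the future comes from Sznitman and Zerner \cite{SZ99}, and nested regions with polynomial boundaries appear in \cite{RSS23}. Our funnels are a version of the special up steps of \cite{GS20}. The comparison of two paths with an independent pair, followed by a Lyapunov argument, is the scheme of \cite{GRS04,RSS16}; see also \cite{BCDG13}. The scaling limit follows the strategy of \cite{NRS05}, and uses the martingale description of coalescing Brownian motions, as in \cite{NT15}.

Section~\ref{sec:web} recalls the Brownian web. Section~\ref{sec:explore} defines gates and renewal levels, and Section~\ref{sec:tail} bounds the first renewal level. Section~\ref{sec:chain} describes the paths at renewal levels. Theorems~\ref{thm:tree} and~\ref{thm:web} are proved in Sections~\ref{sec:tree} and~\ref{sec:conv}.

\section{The Brownian web}\label{sec:web}

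Let $\Pi$ be the space of \cite{FINR04}. Its elements are continuous paths $\pi$ with values in $[-\infty,\infty]$, defined from a starting time $\sigma_\pi$ onwards. Convergence in $\Pi$ is convergence of starting times together with locally uniform convergence. Let $\mathcal H$ be the space of compact subsets of $\Pi$ with the Hausdorff metric. The Brownian web $\mathcal W\in\mathcal H$ is the closure of a family of coalescing standard Brownian motions started from a countable dense subset of $\R^2$.

For $\mathcal Z\in\mathcal H$, $s<t$ and $a<b$, let
\[\widehat\eta_{\mathcal Z}(s,t;a,b)=\#\big(\{\pi(t):\pi\in\mathcal Z,\ \sigma_\pi\le s\}\cap(a,b)\big).\]
It is known that $\E\,\widehat\eta_{\mathcal W}(s,t;a,b)=(b-a)/\sqrt{\pi(t-s)}$. Two paths \emph{cross} if their difference takes both signs. We use the criterion of \cite[Theorem 1.4]{NRS05} in its form for non-crossing paths; see \cite{SS11} or \cite[Section 6]{SSS17}.

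\begin{theorem}\label{thm:crit}
Let $\X_n$ be $\mathcal H$-valued random variables with non-crossing paths. Then $\X_n$ converges in distribution to $\mathcal W$ if the following two conditions hold.
\begin{itemize}
\item[(I)] There are paths $\pi_n^q\in\X_n$, $q\in\R^2$, such that for all $q_1,\dots,q_k$ the vector $(\pi_n^{q_i})_i$ converges in distribution to coalescing Brownian motions started from $q_1,\dots,q_k$.
\item[(E)] Every subsequential limit $\mathcal Z$ satisfies $\E\,\widehat\eta_{\mathcal Z}(s,t;a,b)\le(b-a)/\sqrt{\pi(t-s)}$ for all $s<t$ and $a<b$.
\end{itemize}
\end{theorem}

DSF paths do not cross, whatever their starting points. Indeed, suppose that $[x,h(x)]$ and $[y,h(y)]$ meet at a point strictly higher than $x$ and $y$. The triangle inequality through this point gives
\[\|h(y)-x\|+\|h(x)-y\|\le\|h(x)-x\|+\|h(y)-y\|.\]
Both $h(x)$ and $h(y)$ are higher than $x$ and $y$, so they tie as candidates for $x$ and for $y$. The tie rule forces $h(x)=h(y)$, and the paths coincide from the meeting point on.

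\section{Joint exploration by layers}\label{sec:explore}

Points of $\Z^d$ are called \emph{sites}, and \emph{layer} $n$ consists of the sites of height $n$. A \emph{configuration} is a family $\om=(\xi_w)$. Put $\F_n=\sigma(\xi_w:w(d)<n)$. A function is \emph{rapidly decaying} if it is $O(N^{-k})$ for every $k$. The letters $c,C$ denote positive constants that may change from line to line.

Given $\#\xi=1$, the height of the point of $\xi$ has no atoms. So the support of the conditional law of this point contains arbitrarily close points of different heights. After translating $V$, we assume that it contains $0$ and a point $\zeta$ with $\zeta(d)>0$ and $|\zeta|\le1/(100d)$.

\subsection{Good points}

The measure $B\mapsto\E\,\#\{x\in\xi:x(d)\bmod1\in B\}$ on $[0,1)$ is finite and atomless. For each integer $t\ge1$, cut $[0,1)$ into $t^{4d}$ intervals of equal measure, and let $\mathcal I_t$ be the family of the corresponding open intervals. A site is \emph{$I$-marked} if its cluster has a point whose height modulo $1$ lies in $I$. For a site $w$, define:
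\begin{itemize}
\item $r_w$, the least $r\ge1$ such that $\xi_w\subset Q(0,r)$ and some site of $Q(w,r)$ in the layer of $w$ has a non-empty cluster;
\item $M_w(t)$, the maximum over $I\in\mathcal I_t$ of the number of $I$-marked sites of $Q(w,t^4)$ in the layer of $w$;
\item $R_w$, the least integer $s\ge r_w$ such that $M_w(t)\le t$ for all integers $t\ge s$;
\item $R'_w\ge R_w$, defined in the same way with $M_w(t)\le t/2$.
\end{itemize}
\emph{All these variables depend only on the layer of $w$.} For each $I$, the expected number of marked sites counted in $M_w(t)$ is at most $C$. Hence $\P(M_w(t)\ge k)\le t^{4d}C^k/k!$. Together with (A1) and (A3), this shows that $\P(R'_w>s)$ is rapidly decaying.

We use two ways of modifying a configuration. To \emph{neutralize} a site is to replace its cluster by $\{0\}$. This increases no $r_w$ and no $R_w$. We write $\om^n$ for $\om$ with all layers $\ge n$ neutralized; in those layers $R_w=1$. To \emph{plant} a site is to replace its cluster by a single point of $Q(0,1/10)$. If $\tom$ arises from $\om$ by planting at most $k$ sites in each layer, then
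\begin{equation}\label{plant}
r_w(\tom)\le r_w(\om),\qquad R_w(\tom)\le R'_w(\om)\vee2k.
\end{equation}

Set
\[\alpha=4d+6,\qquad\beta=2d\alpha,\qquad\varphi(x)=\big(|x(d)|+|\bar x|^{1/\beta}\big)^{1/2}.\]
The function $\varphi$ is subadditive. It satisfies $\varphi(x)\le\sqrt{2|x|+1}$, and $\varphi(x)\ge|x|^{1/(2\beta)}$ for $|x|\ge1$.

\begin{definition}
Let $s\ge1$. A point $z\in\R^d$ is \emph{$s$-tame} if $r_w\le s+\varphi(w-z)$ for all sites $w$. It is \emph{$s$-good} if $R_w\le s+\varphi(w-z)$ for all sites $w$.
\end{definition}

Good implies tame. If $z$ is $s$-good, then any $z'$ is $(s+\varphi(z'-z))$-good, and similarly for tame. By a union bound,
\begin{equation}\label{typical}
\P\big(R'_w\le s+\varphi(w-z)\text{ for all }w\big)\longrightarrow1\quad\text{as }s\to\infty,\text{ uniformly in }z.
\end{equation}
So a.s.\ every point is $s$-good for some $s$. The next four lemmas are deterministic. In them and later, $s_0$ is a sufficiently large constant.

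\begin{lemma}\label{lem:step}
There are constants $K,K_1\ge1$ with the following properties. Let $z$ be $s$-tame in $\om$ and in $\om'$, let $y\in\R^d$, and put $\lambda(y)=s+\varphi(y-z)$.
\begin{itemize}
\item[(a)] If $y\in w+\xi_w$, then $|y-w|\le6\lambda(y)$. In particular $V$ is locally finite.
\item[(b)] The point $h(y)$ exists, and each segment $[x,h(x)]$ containing $y$ has length at most $K\lambda(y)$. If $\om=\om'$ on $Q(y,K\lambda(y))$, then $h(y)$ is the same in both.
\item[(c)] Suppose that $D:=|y(d)-z(d)|\ge K_1s\vee|\bar y-\bar z|^{1/\beta}$. Suppose also that $\om=\om'$ at all sites strictly on the same side as $y$ of the horizontal hyperplane through $z$. Then $h(y)$ is the same in both, and $|h(y)-y|<D$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $|y-w|\le r_w\le\lambda(y)+\varphi(y-w)\le\lambda(y)+|y-w|/2+2$.

(b) Write $\lambda=\lambda(y)$, so that $y$ is $\lambda$-tame. A site $w$ nearest to $y+100\lambda e_d$ has $r_w\le16\lambda$. Within this distance of $w$ there is a site $w'$ with a non-empty cluster, and $r_{w'}\le22\lambda$. So $V$ has a point within $39\lambda$ of $y+100\lambda e_d$. The search for $h(y)$ can thus be restricted to $Q(y,C\lambda)$. By (a), the points of this cube belong to sites within $C'\lambda$ of $y$. If $y$ lies on a segment $[x,h(x)]$ of length $l$, then $l\le C\lambda(x)\le C(\lambda(y)+\sqrt{2l+1})$, so $l\le C''\lambda(y)$.

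(c) Here $K\lambda(y)\le K(s+\sqrt{2D})<D$, provided $K_1$ is large.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $z$ be $s$-good and $t\ge s\ge s_0$. Let $y_1,\dots,y_k\in V$ have strictly increasing heights, all in an interval of length $1$. If $|y_{i+1}-y_i|\le2Kt$ and $\varphi(y_i-z)\le t$ for all $i$, then $|y_k-y_1|\le t^{4d+4}$.
\end{lemma}

\begin{proof}
Put $T=\lceil4t\rceil$. Each $y_i$ belongs to a site within distance $12t$, and each site within $13t$ of some $y_i$ has $R_w\le T$.

Fix $j\in\Z$ and $I\in\mathcal I_T$. The $y_i$ with height in $j+I$ form a consecutive block; let $y$ be the first. Their sites are $I$-marked and lie in at most $Ct$ layers. In each of these layers, apply $M_w(T)\le T$ at a site $w$ nearest to $y$. It follows that the points of the block inside $Q(y,T^4/2)$ are covered by $Ct^2$ cubes of side $24t$. As steps have length at most $2Kt$, the block stays within $Ct^3$ of $y$ until it leaves $Q(y,T^4/2)$. Hence it never leaves.

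There are at most $T^{4d}+1$ blocks, and each endpoint of an interval $j+I$ is the height of at most one $y_i$. So $|y_k-y_1|\le Ct^{4d+3}$.
\end{proof}

\begin{lemma}[Confinement]\label{lem:conf}
Let $z$ be $s$-good with $s\ge s_0$, and let a path meet $Q(z,s)$. Then its height tends to infinity, and every point $y$ of the path satisfies
\[|y-z|\le(s\vee|y(d)-z(d)|)^\alpha.\]
\end{lemma}

\begin{proof}
Take $z=0$ and $t\ge s$. On the box $\{|y(d)|\le t,\ |\bar y|\le t^\alpha\}$ we have $\varphi\le\sqrt{2t}\le t$, so edges meeting the box have length at most $2Kt$. Consider the maximal connected piece of the path in the box through a given point of $Q(0,s)$. It has finitely many vertices. By Lemma~\ref{lem:chain}, its diameter is at most $Ct^{4d+5}<t^\alpha-t$, so it does not reach the lateral boundary. It therefore contains all points of the path with $|y(d)|\le t$, and it ends on the top face.
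\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
Let $\om$ and $\om'$ agree at all sites lower than $z$. Let $z$ be $s$-good in $\om$ and $s$-tame in $\om'$, with $s\ge s_0$. If the $\om$-path from $x$ meets $Q(z,s)$, then the $\om'$-path from $x$ has a vertex $y$ with $|y(d)-z(d)|\le K_1s$ and $|y-z|\le s^{\alpha+1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:conf}, Lemma~\ref{lem:step}(c) applies to each vertex of the $\om$-path of height at most $z(d)-K_1s$. So the first vertex $y$ above this height is common to the two paths. Either $y=x$, in which case $y(d)\le z(d)+s$, or $y(d)<z(d)$ by Lemma~\ref{lem:step}(c). Finally $|y-z|\le(K_1s)^\alpha$ by Lemma~\ref{lem:conf}.
\end{proof}

\subsection{Funnels, gates and renewal levels}

Put $\delta=\zeta(d)/(10d)$. The sites $w$ of layer $k$ with $|\bar w-b|\le B$ form a \emph{funnel layer} of radius $B$ and axis $b\in\Z^{d-1}$ if the following hold.
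\begin{itemize}
\item Each cluster is a single point $U_w$, lying in $Q(0,\delta)$ if $k$ is even and in $Q(\zeta,\delta)$ if $k$ is odd.
\item $U_w(d)>U_{w'}(d)$ whenever $\|\bar w-b\|_1<\|\bar w'-b\|_1$.
\end{itemize}
A \emph{funnel} is a stack of consecutive funnel layers with the same axis and radius. Any prescribed funnel has positive probability. Indeed both cubes have positive probability, and given the first condition the heights in a layer are exchangeable and a.s.\ distinct.

Choose $\kappa\ge2$ such that $\|x\|\le2$ implies $|x|\le\kappa$.

\begin{lemma}\label{lem:funnel}
Let $y$ be the point of a site $w$ in a funnel layer at height $k$. Suppose that the sites of $Q(w,\kappa)$ and the points of $V\cap Q(y,\kappa)$ all belong to funnel layers, one at each height. Then $|h(y)-y|\le\kappa$, and $h(y)$ belongs to layer $k$ or $k+1$. In the first case its site is no further from the axis than $w$, in $\ell^1$ distance. The second case occurs if $w$ is on the axis. If $k$ is even, it occurs only then.
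\end{lemma}

\begin{proof}
By \eqref{norm}, the point of $w+e_d$ is at $\|\cdot\|$-distance at most $1.1$ from $y$, while those of layers $\ge k+2$ are further away. Within layer $k$, heights decrease with the distance from the axis. Now let $k$ be even and $w$ off the axis. A neighbour of $w$ nearer to the axis has a higher point, at distance at most $1+2d\delta$. All points of layer $k+1$ are at distance at least $1+\zeta(d)-2\delta$, which is larger.
\end{proof}

So a path that sees only funnel layers visits the axis point of every even layer it enters. Its distance from the axis grows by at most a constant before the next such visit. This remains true if the axis moves by one unit between two layers.

Fix a large integer $L\ge s_0$, to be specified in Lemma~\ref{lem:descent}, and put $W=8L^{2\alpha}$. Several inequalities below hold because $L$ is large.

\begin{definition}
A site $a$ with $a(d)\in2W\Z$ is a \emph{gate} if
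\begin{itemize}
\item[(G1)] the sites with $|\bar w-\bar a|\le W$ and $-W\le w(d)-a(d)<W$ form a funnel with axis $\bar a$;
\item[(G2)] $a$ is $W^{2/3}$-tame;
\item[(G3)] $a$ is $W^d$-good.
\end{itemize}
The point of the site $a-(W/4)e_d$ is the \emph{entrance} of the gate, and the point of $a$ is its \emph{centre} $a^*$. A path \emph{uses} the gate if the entrance is one of its vertices.
\end{definition}

Being a gate is an intersection of conditions on single layers. By (G2) and Lemma~\ref{lem:step}(a), the cube $Q(a,W/2)$ contains only points of the funnel. A path that uses $a$ therefore goes on to visit $a^*$ and the point of $a+(W/4)e_d$. It moves up one layer immediately after the entrance, so it uses at most one gate in each layer. By (G3) and Lemma~\ref{lem:conf}, every point $y$ of a path through $a^*$ satisfies
\begin{equation}\label{cone}
|\bar y-\bar a|^{1/\beta}\le\tfrac12|y(d)-a(d)|\qquad\text{if }|y(d)-a(d)|\ge W/8.
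\end{equation}

Consider two paths, started at $\F_1$-measurable points $x_1,x_2$, possibly equal. A number $n\in\{2W,4W,\dots\}$ is a \emph{renewal level} if each of the two paths uses a gate in layer $n$.

\begin{proposition}\label{prop:tail}
There is a rapidly decaying function $\varepsilon$ such that, for all sites $u_1,u_2$ in layer $0$, all $N\ge1$ and all $\F_1$-measurable $x_i\in Q(u_i,N)$,
\[\P(\text{there is no renewal level}\le N^2)\le\varepsilon(N).\]
\end{proposition}

\section{Proof of Proposition \ref{prop:tail}}\label{sec:tail}

\subsection{Proof of the main proposition}

We state three lemmas, deduce the proposition, and then prove the lemmas. For a site $u$ in layer $0$, put
\[\Omega_N(u)=\big\{R_w\le(N+|w-u|)^{1/(20\alpha\beta)}\text{ for all }w\big\},\qquad\ell_N=N^{1/(3\beta)}.\]
The probability of $\Omega_N(u)^c$ is rapidly decaying, and $\Omega_N(u)$ is preserved by neutralizing sites.

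\begin{lemma}[Locality]\label{lem:local}
Let $N$ be large, $\om,\om'\in\Omega_N(u)$ and $z\in Q(u,N^{3\alpha})$.
\begin{itemize}
\item[(a)] $R_w\le N^{1/(4\beta)}\vee\varphi(w-z)$ for all $w$. In particular $z$ is $N^{1/(4\beta)}$-good.
\item[(b)] Edges through $z$ have length at most $\ell_N$. If $z\in w+\xi_w$, then $|z-w|\le\ell_N$. If $\om=\om'$ on $Q(z,\ell_N)$, then $h(z)$ is the same in both.
\item[(c)] If $z$ is a site and $\om=\om'$ on $Q(z,2\sqrt N)$, then $z$ is a gate in both or in neither.
\item[(d)] Paths started in $Q(u,N)$ stay in $Q(u,N^{3\alpha}/2)$ up to height $N^2$.
\end{itemize}
\end{lemma}

Let $x$ be $\F_1$-measurable and $n\ge1\vee x(d)$. Follow the path from $x$ in $\om^n$ up to height $n$, and let $X_n$ be a site of layer $n$ nearest to the point reached, chosen by a fixed rule. Define
\[S_n=\max\{R_w:\ w(d)<n,\ R_w>L+\varphi(w-X_n)\},\qquad\max\emptyset=0.\]
The set is a.s.\ finite by the Borel--Cantelli lemma. Both $X_n$ and $S_n$ are $\F_n$-measurable. If $S_n=0$, then $X_n$ is $L$-good in $\om^n$. For two paths we write $X_n^i$ and $S_n^i$.

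\begin{lemma}\label{lem:descent}
If $L$ is large enough, then $\P(0<S_n\le\sqrt N\mid\F_{n-N})\le1/4$ for all integers $n,N\ge1$ such that $n-N\ge1\vee x(d)$ a.s.
\end{lemma}

Let $E_n(s)\in\F_n$ be the event that $X_n^1$ and $X_n^2$ are defined, are $s$-good in $\om^n$, and are within distance $s$ of each other.

\begin{lemma}\label{lem:plant}
\begin{itemize}
\item[(a)] There is $c_0>0$ such that, for positive $n\in W+2W\Z$,
\[\P(n+W\text{ is a renewal level}\mid\F_n)\ge c_0\quad\text{on }\{S^1_n=S^2_n=0\}.\]
\item[(b)] For each integer $s\ge L$ there is $c_s>0$ such that, for all $n\ge1$,
\[\P(\text{the two paths merge}\mid\F_n)\ge c_s\quad\text{on }E_n(s).\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Let $N$ be a large integer, $J=\lfloor N/5\rfloor$ and $\Omega=\Omega_N(u_1)\cap\Omega_N(u_2)$. For $1\le j\le J$ choose $n_j\in(W+2W\Z)\cap[4jN,4jN+2W)$. Let $A_j$ be the event that $n_j+W$ is a renewal level, and let $A'_j$ be the same event for the configuration $\om^{n_j+2N}$. Then $A'_j\in\F_{n_{j+1}-N}$ for $j<J$.

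On $\Omega$, Lemma~\ref{lem:local} shows that $A_j$ and $A_j'$ coincide and that $S^i_{n_j}\le\sqrt N$. Put $Y_j=\P(\Omega^c\mid\F_{n_j-N})$. Lemmas~\ref{lem:descent} and~\ref{lem:plant}(a) give
\[\P(A'_j\mid\F_{n_j-N})\ge c_0(1/2-Y_j)-Y_j,\]
which is at least $c_0/4$ when $Y_j\le c_0/8$. By successive conditioning and Markov's inequality,
\[\P\Big(\bigcap_jA_j^c\Big)\le\P(\Omega^c)+\sum_j\P(Y_j>c_0/8)+(1-c_0/4)^J\le\Big(1+\frac{8J}{c_0}\Big)\P(\Omega^c)+(1-c_0/4)^J.\]
The right side is rapidly decaying, and $n_J+W\le N^2$.
\end{proof}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{lem:local}]
If $|w-z|\le\sqrt N$, then $N+|w-u|\le3N^{3\alpha}$, so $R_w\le N^{1/(4\beta)}$. Otherwise $N+|w-u|\le3|w-z|^{6\alpha}$, so $R_w\le|w-z|^{1/(2\beta)}\le\varphi(w-z)$. This proves (a). Parts (b) and (d) follow from Lemmas~\ref{lem:step} and~\ref{lem:conf}.

For (c), the bounds in (G2) and (G3) hold automatically at sites with $|w-z|>\sqrt N$. At the other sites $R_w\le N^{1/(4\beta)}$ in both configurations. Given this, $r_w$ and $R_w$ are determined by the clusters in $Q(w,N^{1/\beta})$. Condition (G1) involves only $Q(z,W)$.
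\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:descent}]
The worst irregularity near the path also bounds how far the path can have moved. This allows a union bound at the scale of that irregularity.

Suppose $S_n=s$, where $L<s\le\sqrt N$, and put $m=n-s^2$. By maximality of $s$, the site $X_n$ is $s$-good in $\om^n$. Also there is a site $w$ with $R_w=s$ and $\varphi(w-X_n)<s$. In particular $w(d)\ge m$ and $|w-X_n|\le s^{2\beta}$.

Let $z=X_n-s^2e_d$ and $s'=s^{2\alpha}$. The site $z$ is $2s$-good in $\om^n$, hence also in $\om^m$. By Lemma~\ref{lem:conf} at $X_n$, the $\om^n$-path meets $Q(z,s')$. By Lemma~\ref{lem:stab}, the $\om^m$-path meets $Q(z,s'^{\,\alpha+1})$. Lemma~\ref{lem:conf} for $\om^m$ then gives $|X_m-z|\le s'^{\,\alpha(\alpha+1)}+1$. Thus $|w-X_m|\le s^\gamma$, where $\gamma$ depends only on $d$.

Now $X_m$ is $\F_m$-measurable, and the variables $R_w$ with $w(d)\ge m$ are independent of $\F_m$. Therefore
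\[\P(S_n=s\mid\F_m)\le(2s^\gamma+1)^d\,\P(R_0=s).\]
We have $\F_{n-N}\subset\F_m$, and $R_0$ has all moments. It suffices to take $L$ so large that the sum of the right side over $s>L$ is at most $1/4$.
\end{proof}

To prove Lemma~\ref{lem:plant} we must show that a planted funnel captures a path, even though points from lower layers may lie inside it.

\begin{lemma}[Capture]\label{lem:capture}
Let $s\ge s_0$, $s^\alpha\le B\le s^\beta$ and $s^2\le H\le2B$. Let the site $z$ be $s$-good in $\om$. Let $\tom$ arise by planting sites in layers $\ge z(d)$, and suppose that the sites with $|\bar w-\bar z|\le B$ and $0\le w(d)-z(d)<H$ form a funnel with axis $\bar z$ in $\tom$. Let an $\tom$-path have a vertex $y$ with $\|\bar y-\bar z\|_1\le B/2$ and $|y(d)-z(d)|\le s$. Then it visits the axis point of every even layer between $z(d)+H/4$ and $z(d)+H/2$.
\end{lemma}

\begin{proof}
Take $z=0$; the parity of $z(d)$ plays no role. By \eqref{plant}, $0$ is $s$-tame in $\tom$. Consider the region
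\[\{x:\|\bar x\|_1\le3B/4,\ -s\le x(d)\le14s\}.\]
There $\varphi\le s$, so steps have length at most $2Ks$. Each vertex in the region, except possibly the starting point of the path, is a funnel point or a point of the configuration $\om$.

Follow the path in this region through a range of heights $[k-\frac12,k+\frac12)$. The funnel points visited belong to layer $k$ and have increasing heights. So the $\ell^1$ distances of their sites from the axis do not increase. Each stretch of the path before, between or after these visits consists of points of $\om$, and has diameter at most $s^{4d+4}$ by Lemma~\ref{lem:chain}. Hence in this range $\|\bar x\|_1$ exceeds its initial value by at most $Cs^{4d+4}$.

Summing over the ranges gives $Cs^{4d+5}\le B/8$. So the path leaves the region through the top. Its first vertex above height $14s$ has $\|\bar x\|_1\le5B/8$ and height at most $Cs$.

Next, let $x$ be a point of $\tom$ with $|\bar x|\le3B/4$ and $13s\le x(d)\le3H/4$. By Lemma~\ref{lem:step}(a), its site is within distance
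\[6\big(s+\sqrt{x(d)+s}\,\big)<x(d)\wedge(H/8)\]
of $x$, so $x$ is a funnel point. Lemma~\ref{lem:funnel} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:plant}]
Condition on $\F_n$ and write $z_i=X_n^i$. In part (a) put $s=L$. By \eqref{typical}, with conditional probability at least $1/2$,
\begin{equation}\label{upper}
R'_w\le s+\varphi(w-z_i)\qquad\text{for }i=1,2\text{ and all }w\text{ with }w(d)\ge n.
\end{equation}
Then both $z_i$ are $s$-good in $\om$.

Below we prescribe one or two funnels, with bottom layer $n$, in an $\F_n$-measurable way. Let $\tom$ be obtained from $\om$ by resampling their clusters, conditionally on forming these funnels. The funnels have probability at least some $c=c(s)>0$. Hence $\P(\om\in A\mid\F_n)\ge c\,\P(\tom\in A\mid\F_n)$ for every event $A$. It is therefore enough to show that \eqref{upper} implies the desired event for $\tom$.

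Assume \eqref{upper}. Lemma~\ref{lem:stab}, applied to $\om^n$ and $\tom$, shows that the $i$-th $\tom$-path has a vertex $y_i$ with $|y_i(d)-n|\le s^2$ and $|y_i-z_i|\le s^{\alpha+1}$. We apply Lemma~\ref{lem:capture} with $s^2$ in place of $s$.

For (b), prescribe one funnel with axis $\bar z_1$ and $B=H=s^{2\alpha}$. It captures both paths, so they merge.

For (a), take $H=2W$. If $|z_1-z_2|>2W$, prescribe two disjoint funnels of radius $W$ with axes $\bar z_i$, and put $a_i=z_i+We_d$. Otherwise prescribe one funnel of radius $10dW$ with axis $\bar z_1$, and put $a_1=a_2=z_1+We_d$. In both cases the $i$-th path visits the point of $a_i-(W/4)e_d$, and (G1) holds at $a_i$. Since $L+\varphi(We_d)\le W^{2/3}$, \eqref{plant} gives (G2). At most $k=(20dW+1)^{d-1}$ sites are planted in each layer, and $2k\le W^d$. So \eqref{plant} and \eqref{upper} give (G3) in layers $\ge n$, while the lower layers are unchanged. Thus $a_i$ is a gate, and the $i$-th path uses it.
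\end{proof}

\section{The paths at renewal levels}\label{sec:chain}

\subsection{The Markov property and the marginal path}

\begin{lemma}\label{lem:splice}
Let $a$ be a gate in layer $n$, in both $\om$ and $\om'$.
\begin{itemize}
\item[(a)] Suppose that $\om=\om'$ in layers $<n$ and that the $\om$-path from $x$ uses $a$. Then the $\om'$-path from $x$ uses $a$, and the two paths use the same gates in layers $<n$.
\item[(b)] Suppose that $\om=\om'$ in layers $\ge n$. Then the paths from $a^*$ coincide, and they use the same gates in layers $>n$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a vertex of the $\om$-path whose height differs from $n$ by at least $W/8$, on the side where the configurations agree. By \eqref{cone}, (G2) and Lemma~\ref{lem:step}(c), the step from it is the same in $\om'$. In (a), this shows that the paths agree up to the entrance of $a$. In (b), the paths also agree from $a^*$ to the point of $a+(W/4)e_d$, since this part involves only funnel points of layers $\ge n$. So they agree forever.

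Suppose that one of the paths uses a gate $a'$ in a layer $m$, with $m<n$ in case (a) and $m>n$ in case (b). The entrance of $a'$ lies on the common part of the paths. We show that $a'$ is a gate in the other configuration too. Since $|m-n|\ge2W$, condition (G1) for $a'$ involves only layers where $\om=\om'$. In those layers (G2) and (G3) are also common to both.

Applying \eqref{cone} to the entrance of $a'$ gives $|\bar a'-\bar a|^{1/\beta}\le|m-n|$. For a site $w$ in the remaining layers, $n$ lies between $m$ and $w(d)$. Therefore
\[\varphi(w-a)^2\le|w(d)-n|+|m-n|+|\bar w-\bar a'|^{1/\beta}=\varphi(w-a')^2.\]
At these sites, (G2) and (G3) for $a'$ follow from (G2) and (G3) for $a$.
\end{proof}

Call $z\in\Z^{d-1}$ a \emph{state} if, with positive probability, both $0$ and $(z,0)$ are gates. Condition on this event and start the two paths at the centres of these gates. Let $\tau$ be the first renewal level, which is a.s.\ finite by Proposition~\ref{prop:tail}. Let $Y^i\in\Z^{d-1}$ be the horizontal displacement from the initial gate of path $i$ to its gate in layer $\tau$. Denote the law of $(\tau,Y^1,Y^2)$ by $\Theta_z$. By (G3) and Lemma~\ref{lem:conf},
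\begin{equation}\label{disp}
|Y^i|\le(W^d\vee\tau)^\alpha+1.
\end{equation}

Now let $x_1,x_2$ be any $\F_1$-measurable starting points. They lie in $Q(0,N)$ with probability tending to one as $N\to\infty$, so Proposition~\ref{prop:tail} shows that a renewal level exists a.s. Let $\tau_1<\tau_2<\cdots$ be the renewal levels, let $a_k^1,a_k^2$ be the gates used in layer $\tau_k$, and put $Z_k=\bar a_k^2-\bar a_k^1$.

\begin{proposition}\label{prop:markov}
There are a.s.\ infinitely many renewal levels. Given $(a_j^1,a_j^2)_{j\le k}$, the vector
\[\big(\tau_{k+1}-\tau_k,\ \bar a^1_{k+1}-\bar a^1_k,\ \bar a^2_{k+1}-\bar a^2_k\big)\]
has law $\Theta_{Z_k}$. In particular $(Z_k)_{k\ge1}$ is a Markov chain. The state $0$ is absorbing, and it is reached if and only if the paths merge.
\end{proposition}

\begin{proof}
Fix values of the first $k$ pairs of gates, the last being $(a^1,a^2)$ in layer $n$. Let $\Gamma$ be the event that (G1)--(G3) for $a^1$ and $a^2$ hold in layers $\ge n$. By Lemma~\ref{lem:splice}(a), the event that the pairs take the chosen values is preserved when the layers $\ge n$ are replaced by any element of $\Gamma$. It is therefore of the form $A\cap\Gamma$ with $A\in\F_n$.

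Given this event, the layers $\ge n$ have law $\P(\cdot\mid\Gamma)$. This is also their law given only that $a^1$ and $a^2$ are gates. By Lemma~\ref{lem:splice}(b), the later pairs are the same function of these layers under both conditionings. Invariance under translations by $\Z^{d-1}\times2W\Z$ identifies the law as $\Theta_{Z_k}$. The last assertion holds because a path uses at most one gate in each layer.
\end{proof}

\begin{lemma}\label{lem:nondeg}
Let $e\in\{0,e_1,\dots,e_{d-1}\}\subset\Z^{d-1}$. With positive probability, $0$ is a gate and the path from its centre uses the gate $(e,2W)$.
\end{lemma}

\begin{proof}
By \eqref{typical}, with positive probability $R'_w\le L+\varphi(w)$ for all $w$. Plant, by resampling as in the proof of Lemma~\ref{lem:plant}, the two funnels required by (G1) at $0$ and at $(e,2W)$. They occupy disjoint, adjacent sets of layers. By \eqref{plant}, both sites are now gates. By Lemma~\ref{lem:step}(a), the region $\{|\bar y|\le W/2,\ |y(d)|\le2W\}$ contains only funnel points. Apply Lemma~\ref{lem:funnel}.
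\end{proof}

\begin{corollary}\label{cor:clt}
Let $d=2$. There are $v\in\R$ and $\sigma>0$ such that, for any deterministic points $x_n$, the process
\[t\longmapsto\frac{\pi^{x_n}(x_n(2)+n^2t)-x_n(1)-vn^2t}{\sigma n}\]
converges in distribution to standard Brownian motion.
\end{corollary}

\begin{proof}
After a lattice translation, $x_n\in Q(0,1)$. Apply Proposition~\ref{prop:markov} with two equal starting points. The increments between successive gates are i.i.d.\ copies of $(\tau,Y^1)$ under $\Theta_0$. They have all moments, by Proposition~\ref{prop:tail} and \eqref{disp}. Put
\[v=\frac{\E Y^1}{\E\tau},\qquad\sigma^2=\frac{\E(Y^1-v\tau)^2}{\E\tau}.\]
By Lemma~\ref{lem:nondeg}, both $(2W,0)$ and $(2W,1)$ have positive probability, so $\sigma>0$. By Lemma~\ref{lem:conf}, the diameter of the path between two gates is bounded by a polynomial in their difference of height. Likewise, the piece before the first gate has a tight diameter. Donsker's theorem and the law of large numbers give the result.
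\end{proof}

\subsection{The joint process far from the diagonal}

Take two independent configurations, each conditioned to have a gate at $0$, and follow in each the path from its centre. Let $\tau$ be the first positive level at which both use a gate. Let $\Theta_\infty$ be the law of $\tau$ and the two horizontal displacements.

\begin{proposition}\label{prop:far}
Every $z$ with $|z|$ large is a state. Under $\Theta_z$ and $\Theta_\infty$, the variables $\tau$, $|Y^1|$ and $|Y^2|$ have rapidly decaying tails, uniformly in the state $z$. The total variation distance between $\Theta_z$ and $\Theta_\infty$ is rapidly decaying in $|z|$. Under $\Theta_\infty$, the vector $Y^2-Y^1$ is symmetric and equals each $e_j$, $j<d$, with positive probability.
\end{proposition}

\begin{proof}
Put $u_1=0$, $u_2=(z,0)$ and $N=\lfloor(|z|/5)^{1/(3\alpha)}\rfloor$. The cubes $Q(u_i,2N^{3\alpha})$ are disjoint. So we can couple $\om$ with independent configurations $\om_1,\om_2$ in such a way that $\om=\om_i$ on the $i$-th cube.

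Outside an event of probability at most $4\P(\Omega_N(0)^c)$, both $\om$ and $\om_i$ lie in $\Omega_N(u_i)$ for $i=1,2$. Then, by Lemma~\ref{lem:local}, $u_i$ is a gate in $\om$ if and only if it is one in $\om_i$. If it is, the paths from its centre use the same gates up to level $N^2$.

Hence the probability that both $u_i$ are gates differs from $\P(0\text{ is a gate})^2>0$ by a rapidly decaying amount. So all large $z$ are states, and this probability is bounded below over all states. Proposition~\ref{prop:tail} and \eqref{disp} now give the uniform tails under $\Theta_z$.

The coupling also shows that the restrictions of $\Theta_z$ and $\Theta_\infty$ to $\{\tau\le N^2\}$ differ by a rapidly decaying amount in total variation. This gives the tails under $\Theta_\infty$, and then the total variation bound. Symmetry follows by exchanging the two configurations, and the last assertion follows from Lemma~\ref{lem:nondeg}.
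\end{proof}

\section{Proof of Theorem \ref{thm:tree}}\label{sec:tree}

Let $\Sigma$ be the covariance matrix of $Y^2-Y^1$ under $\Theta_\infty$. It is positive definite by Proposition~\ref{prop:far}. Put $\rho=\rho(z)=(z^{\mathsf T}\Sigma^{-1}z)^{1/2}$, and define
\[
\begin{array}{ll}
f(z)=|z|+|z|^{1/2}&\text{if }d=2,\\[2pt]
f(z)=(\log(\rho\vee2))^{1/2}&\text{if }d=3,\\[2pt]
f_\pm(z)=(\rho\vee4)^{3-d}\big(1\pm(\rho\vee4)^{-1/2}\big)&\text{if }d\ge4.
\end{array}
\]
Let $P$ be the transition operator of $Z$. For large $|z|$, each of these functions has the form $g(\rho)$, with third derivatives of order at most $\rho^{-3}g(\rho)$. By Proposition~\ref{prop:far}, replacing $\Theta_z$ by $\Theta_\infty$ changes $Pf(z)$ by a rapidly decaying amount, and so does discarding jumps longer than $|z|/2$. Taylor's formula gives
\[Pf(z)-f(z)=\frac12\Big(g''(\rho)+\frac{d-2}{\rho}g'(\rho)\Big)+O\big(\rho^{-3}g(\rho)\big).\]
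The expression in brackets equals
\[-c\rho^{-3/2}\quad(d=2),\qquad-\tfrac14\rho^{-2}(\log\rho)^{-3/2}\quad(d=3),\qquad\pm\tfrac12\big(d-\tfrac52\big)\rho^{1/2-d}\quad(d\ge4).\]
In each case it dominates the error term.

We can therefore fix $D_0$ such that, outside $\Lambda=\{z:|z|\le D_0\}$, the functions $f$ and $f_-$ are superharmonic and $f_+$ is subharmonic. We also require that, from any $z\notin\Lambda$, each of the jumps $\pm e_1$ has probability at least $c$. Then, on the event that $Z$ never visits $\Lambda$, it is a.s.\ unbounded.

Visits to $\Lambda$ give the paths a chance to merge. Suppose that $\tau_k=n$ and $Z_k\in\Lambda$. The gate $a_k^i$ is $W^d$-good in $\om$ and in $\om^n$. Lemmas~\ref{lem:stab} and~\ref{lem:conf} show that $|X_n^i-a_k^i|\le C$. So there is a constant integer $s_1\ge L$ such that
\begin{equation}\label{visit}
\tau_k=n\text{ and }Z_k\in\Lambda\quad\Longrightarrow\quad E_n(s_1)\text{ occurs}.
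\end{equation}

\subsection{The cases $d=2$ and $d=3$}

The process $f(Z_k)$, stopped on reaching $\Lambda$, is a non-negative supermartingale, so it is a.s.\ bounded. Since $f\to\infty$, the chain a.s.\ reaches $\Lambda$ from every state. Hence it visits $\Lambda$ infinitely often.

By \eqref{visit} and Lemma~\ref{lem:plant}(b), a.s.
\[\P(\text{the paths merge}\mid\F_n)\ge c_{s_1}\quad\text{for infinitely many }n.\]
By L\'evy's zero--one law, the left side converges to the indicator of merging. So the paths from any two $\F_1$-measurable points merge a.s.

Every vertex of $G$ is the $j$-th point, in lexicographic order, of some cluster $w+\xi_w$. There are countably many pairs of labels $(w,j)$. For each pair, a vertical translation makes both points $\F_1$-measurable; we use $w$ itself if the $j$-th point does not exist. So all paths of $G$ merge, which proves Theorem~\ref{thm:tree}(i).\qed

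\subsubsection*{The coalescence time for $d=2$}

The scaling limit needs the following bound, the analogue of estimates in \cite{CSST21,GS20}.

\begin{proposition}\label{prop:coal}
Let $d=2$ and $x(2)=y(2)$. For $t>0$, the probability that $\pi^x$ and $\pi^y$ have not merged by height $x(2)+t$ is at most $C(1+|x-y|)/\sqrt t$.
\end{proposition}

\begin{proof}
First start the chain from a state $z$. We have just shown that it is a.s.\ absorbed at $0$. So the expected number of visits to the finite set $\Lambda\setminus\{0\}$ is bounded, uniformly in $z$. Since $Pf-f\le C\mathbf 1_{\Lambda\setminus\{0\}}$, we get $\E_zf(Z_j)\le C(1+|z|)$ for all $j$.

For $A\ge1$ put $F=1-e^{-f/A}$. We use the inequality $1-e^{-u}\le u-\frac13(u^2\wedge1)$, valid for all real $u$. From a state outside $\Lambda$, the function $f$ changes by at least $1$ with probability at least $c$. Therefore
\[PF-F\le\frac CA\mathbf 1_{\Lambda\setminus\{0\}}-\frac c{A^2}\mathbf 1_{\{D_0<|\cdot|\le A\}}.\]
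As $0\le F\le f/A$, summation gives $\sum_j\P_z(D_0<|Z_j|\le A)\le CA(1+|z|)$. Also $\P_z(|Z_j|>A)\le C(1+|z|)/A$. Hence
\[k\,\P_z(Z_k\ne0)\le\sum_{j=1}^k\P_z(Z_j\ne0)\le C(1+|z|)(A+k/A).\]
Taking $A=\sqrt k$ gives $\P_z(Z_k\neq0)\le C(1+|z|)/\sqrt k$.

Now translate $x$ and $y$ to within distance $1$ of layer $0$. Proposition~\ref{prop:tail} and Lemma~\ref{lem:conf} give $\E|Z_1|\le|x-y|+C$. The increments of $(\tau_k)$ have uniformly bounded conditional second moments. So $\P(\tau_k>Ck)\le C/k$ by Chebyshev's inequality. Take $k$ to be a small multiple of $t$.
\end{proof}

\subsection{The case $d\ge4$}

Let $H(z)$ be the probability that the chain started at $z$ visits $\Lambda$. The function $f_-$ is positive, and superharmonic outside $\Lambda$. So $H\le Cf_-$ by optional stopping.

The process $f_+(Z_k)$, stopped on reaching $\Lambda$, is a bounded submartingale. If $\Lambda$ is never reached, then $Z$ is unbounded, so the limit of this submartingale is $0$. Hence $f_+\le CH$. It follows that $H(z)$ is comparable to $(1+|z|)^{3-d}$.

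Let $x,y$ have the same height, and translate them to within distance $1$ of layer $0$. By Proposition~\ref{prop:tail} and Lemma~\ref{lem:conf}, $|Z_1-(\bar y-\bar x)|$ has a rapidly decaying tail, uniformly in $x$ and $y$. So for $|x-y|$ large, $\P(Z\text{ visits }\Lambda)=\E H(Z_1)$ is comparable to $|x-y|^{3-d}$.

If the paths merge, then $Z$ visits $0\in\Lambda$. This gives the upper bound. For the lower bound, apply Lemma~\ref{lem:plant}(b) at the first $n$ for which $E_n(s_1)$ occurs, which is an $(\F_n)$-stopping time. By \eqref{visit},
\[\P(\text{the paths merge})\ge c_{s_1}\P(Z\text{ visits }\Lambda).\]

Finally, take $k$ points of the same height, far from each other. With probability arbitrarily close to one, no two of their paths merge. So $G$ a.s.\ has at least $k$ components, for every $k$.\qed

\section{Convergence to the Brownian web}\label{sec:conv}

Let $d=2$, and take $v$ and $\sigma$ from Corollary~\ref{cor:clt}. Every bounded set meets finitely many edges, so $\X_n$ is compact. Its paths do not cross. We verify conditions (I) and (E) of Theorem~\ref{thm:crit}, using Lemma~\ref{lem:local} on the event $\Omega_n(0)$. In the original coordinates, the paths considered stay in $Q(0,n^{3\alpha})$ over any bounded interval of rescaled time, by Lemma~\ref{lem:conf}.

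\subsection{Verification of (I)}

Let $\mathbb A$ be a countable subgroup of $\R$ containing $\Q$ and the coordinates of $q_1,\dots,q_k$. For $q\in\mathbb A^2$, let $\pi_n^q$ be the rescaled path from the point corresponding to $q$. Removing its first edge, which is negligible, gives an element of $\X_n$. By Corollary~\ref{cor:clt} the family $(\pi_n^q)_q$ is tight. Let $(B^q)$ be a subsequential limit. Each $B^q$ is a Brownian motion started from $q$, and no two of them cross.

Let $K',K''$ be disjoint compact rectangles. In the original coordinates they are at distance at least $cn$, which exceeds $2\ell_n$ for large $n$. For each rectangle, neutralize all sites outside its $\ell_n$-neighbourhood. This gives two independent configurations. On $\Omega_n(0)$ it changes no step taken from inside the rectangle. In the limit we obtain:
\begin{itemize}
\item[$(*)$] The paths $B^q$ with $q\in K'$, stopped on leaving $K'$, are independent of the paths $B^q$ with $q\in K''$, stopped on leaving $K''$.
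\end{itemize}
Let $\mathcal G_s$ be generated by all the $B^q$ up to time $s$. By $(*)$ and continuity, for $s\in\mathbb A$ the paths started at time $s$ are independent of $\mathcal G_s$.

Fix $s\in\mathbb A$, a point $q$ with $q(2)\le s$, and a rational $\theta>0$. Choose $\mathcal G_s$-measurable $x,x'\in\theta\Z$ with $x<B^q(s)<x'\le x+2\theta$. After time $s$ we have $B^{(x,s)}\le B^q\le B^{(x',s)}$. Given $\mathcal G_s$, the two outer paths are Brownian motions. Hence
\begin{equation}\label{sandwich}
\E\big(|B^q(t)-B^{(x,s)}(t)|\bigm|\mathcal G_s\big)\le2\theta,\qquad t\ge s.
\end{equation}
Letting $\theta\to0$ shows that each $B^q$ is a Brownian motion in the filtration $(\mathcal G_s)$. The difference of two of the paths is thus a continuous martingale that does not change sign. So it stays at $0$ after reaching it.

Suppose that $|B^q(s)-B^{q'}(s)|\ge\eta>0$. By $(*)$, the approximating paths in \eqref{sandwich} are conditionally independent until they have moved by $\eta/4$. Let $\theta\to0$; all the increments involved have Gaussian conditional moments. We find that the conditional covariance of the increments of $B^q$ and $B^{q'}$ over $[s,s+\epsilon]$ is $o(\epsilon)$, uniformly on this event.

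Summing over fine partitions shows that $\int\psi(|B^q-B^{q'}|)\,d\langle B^q,B^{q'}\rangle$ is a martingale, for every bounded continuous $\psi$ vanishing near $0$. It is continuous and of finite variation, so it is zero. Thus the bracket of two paths vanishes until they meet, and they coincide afterwards. L\'evy's characterization, applied between successive starting and meeting times, identifies $(B^q)$ as coalescing Brownian motions. This proves (I).

\subsection{Verification of (E)}

Let $\mathcal Z$ be a subsequential limit of $\X_n$, taken jointly with the paths $B^q$. Fix rationals $s'<s$ and a real $t>s$. We claim that, almost surely,
\begin{equation}\label{claim}
\pi\in\mathcal Z,\ \sigma_\pi<s',\ |\pi(t)|<\infty\quad\Longrightarrow\quad\pi(t)=B^{(x,s)}(t)\text{ for some }x\in\Q.
\end{equation}
For $t_0<s'$, the claim bounds $\E\,\widehat\eta_{\mathcal Z}(t_0,t;a,b)$ by $(b-a)/\sqrt{\pi(t-s)}$. Letting $s\downarrow t_0$ gives (E).

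A path as in \eqref{claim} is bounded on $[s',t]$. Otherwise it would be infinite at some time in this interval, and would then cross $B^{(x,s')}$ for some $x$ with $|x|$ large. So we fix $m$ and consider only paths staying in $(-m,m)$ during $[s',t]$.

We work in the original coordinates. For $s'n^2\le T\le tn^2$, let $\mathcal P(T)$ be the set of positions at height $T$ of the paths of $G$ that start below $s'n^2$ and stay in the window $\{|y(1)-vy(2)|\le m\sigma n\}$ from height $s'n^2$ to height $T$. We write $O_\P(b_n)$ for a random variable whose ratio to $b_n$ is tight. On $\Omega_n(0)$ the edges in the window have length at most $\ell_n$, and $V$ has finite intensity. So $\#\mathcal P(s'n^2)=O_\P(n\ell_n)$.

Let $T'-T\ge cn^2$, and place a grid of mesh $g\in[n^{1/10},Cn]$ on the line at height $T+5\ell_n$. To each $p\in\mathcal P(T)$ attach two grid points, one on each side of $p$, at horizontal distance between $g$ and $2g$ from it. On $\Omega_n(0)$, Lemma~\ref{lem:conf} shows that the path through $p$ moves by at most $(5\ell_n)^\alpha=O(n^{1/12})$ before reaching that line. So it passes between the two grid points. Call $p$ \emph{resolved} if the paths from these two points have merged by height $T'$. In that case the path through $p$ coincides with them at height $T'$.

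Put $k=\lceil T+2\ell_n\rceil$. On $\Omega_n(0)$, the set $\mathcal P(T)$ can be computed from $\om^k$. The grid paths can be computed from the configuration in which the layers $<k$ are neutralized. These two configurations are independent. In the second one, by Proposition~\ref{prop:coal}, a given pair of grid paths at distance at most $4g$ fails to merge by height $T'$ with probability at most
\[Cg/n+\P(\Omega_n(0)^c)\le C'g/n.\]
Consequently, for every $b\ge1$,
\begin{equation}\label{unres}
\E\big[\#\{\text{unresolved }p\}\,;\ \Omega_n(0),\ \#\mathcal P(T)\le b\big]\le Cbg/n.
\end{equation}

Only $O(n/g)$ grid points are involved, and the paths from two adjacent ones fail to merge with probability $O(g/n)$. So the grid paths occupy $O_\P(1)$ positions at height $T'$. Together with \eqref{unres}, this shows that
\[\#\mathcal P(T)=O_\P(b_n)\quad\Longrightarrow\quad\#\mathcal P(T')=O_\P(1+b_ng/n).\]
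Apply this twice with $g=n^{1/10}$. The first step gives $\#\mathcal P\big((s'+s)n^2/2\big)=O_\P(n^{1/5})$. The second gives $\#\mathcal P(sn^2-5\ell_n)=O_\P(1)$.

Finally use \eqref{unres} with $T=sn^2-5\ell_n$ and $T'=tn^2$. Take the grid corresponding to the rescaled points $(j\theta,s)$, $j\in\Z$, where $\theta>0$ is rational, so that $g=\theta\sigma n$. The probability that some point is unresolved tends to $0$ as $n\to\infty$ and then $\theta\to0$. If all points are resolved, each rescaled path under consideration agrees at time $t$ with some $\pi_n^{(j\theta,s)}$, where $j$ ranges over a finite set that does not depend on $n$.

This property passes to the limit $\mathcal Z$, by Skorokhod's representation and Fatou's lemma. Letting $\theta\to0$ and then $m\to\infty$ proves \eqref{claim}. Theorem~\ref{thm:web} now follows from Theorem~\ref{thm:crit}.\qed

\end{document}
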